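\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\qqq{\mathbb Q}
\def\ga{\gamma}

\begin{document}

\title{Domes in three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{dome} is a polyhedral surface in $\rr^3$ made of unit equilateral
triangles. Glazyrin and Pak answered a question of Kenyon by showing that
if a unit rhombus bounds a dome, then its diagonals are algebraically
dependent. We give a one-page proof of their theorem, for domes of
arbitrary topology, by a parity count in a three-coloring of space.
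The same proof shows that a planar unit rhombus can bound a dome only if
its diagonals are algebraic integers.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Valuations have a distinguished record in discrete geometry. They were used
by Monsky~\cite{Mon} to show that a square has no dissection into an odd
number of triangles of equal area, and by Connelly, Sabitov and
Walz~\cite{CSW} in their proof of the bellows conjecture. The first of
these arguments colors the vertices and counts, while the second simplifies
a surface by induction. The problem of domes was originally solved by the
second method. Here we solve it by the first.

\smallskip

An \emph{integral curve} is a closed polygonal curve $\ga\subset\rr^3$ with
unit edges and distinct vertices. A \emph{dome over}~$\ga$ is a finite pure
$2$-dimensional simplicial complex with boundary~$\ga$, realized in $\rr^3$
so that each face is a \emph{unit triangle}, i.e.\ an equilateral triangle
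with side~$1$. Self-intersections are allowed. The boundary consists of the
edges which lie in an odd number of faces, so the definition covers
triangulated surfaces of every genus, orientable or not (see
also~$\S$\ref{ss:finrem-boundary}). When such a complex exists, we say that
$\ga$ \emph{can be domed}.

\begin{question}[{Kenyon, see~\cite[$\S$6.2]{GP}}]\label{q:kenyon}
Does every integral curve bound a dome?
\end{question}

Counterexamples exist already among \emph{unit rhombi}, the integral curves
with four edges. Write $\rho(a,b)$ for the unit rhombus with diagonals of
lengths $a$ and~$b$. It exists for all $a,b>0$ with $a^2+b^2\le 4$, and is
planar in the case of equality.

\begin{thm}[{Glazyrin--Pak~\cite[Thm~1.2]{GP}}]\label{t:GP}
If $\rho(a,b)$ can be domed, then $P(a^2,b^2)=0$ for some nonzero
$P\in\qqq[X,Y]$.
\end{thm}

The proof in~\cite{GP} assembles copies of the dome into a doubly periodic
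surface. Extending the work of Gaifullin and Gaifullin~\cite{GG}, it then
simplifies this surface by surgeries and edge flips, the latter supplied by
a lemma from~\cite{CSW}. Anan'in and Korshunov~\cite{AK} later answered
Question~\ref{q:kenyon} by symplectic geometry, but for orientable domes
only (see~$\S$\ref{ss:finrem-AK}).

Our proof has no induction, and the dome is never cut or deformed. We use a
valuation to paint $\rr^3$ white, red and blue, so that every unit triangle
has an even number of white--red edges. For generic $a$ and~$b$, the rhombus
has exactly one. The coloring adapts ideas of Monsky~\cite{Mon} and of
Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS}, and the use of
colorings for domes was proposed in~\cite{GP};
see~$\S$\ref{ss:finrem-credit} for details. At no extra cost, we obtain a
sharper statement:

\begin{thm}\label{t:main}
If $\rho(a,b)$ can be domed, then $P(a^2,b^2)=0$ for a polynomial
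\begin{equation}\label{eq:P}
P(X,Y)\,=\,\sum_{j=0}^N\,\sum_{k=0}^N\,c_{jk}\,X^jY^k,
\qquad\text{where}\quad N\ge1,\quad c_{jk}\in\zz,\quad c_{NN}=1.
\end{equation}
\end{thm}

For planar rhombi, Theorem~\ref{t:GP} carries no information, since one can
take $P=X+Y-4$. In contrast, Theorem~\ref{t:main} gives the following.

\begin{cor}\label{c:planar}
If a planar unit rhombus can be domed, then its diagonals are algebraic
integers. In particular, there are only countably many such rhombi up to
congruence, and $\rho\bigl(1/2,\sqrt{15}/2\bigr)$ is not among them.
\end{cor}

The last two assertions are Conjectures~5.7 and~5.9 in~\cite{GP}.

\subsection*{Outline of the paper}
Section~\ref{s:proof} contains the entire proof of Theorem~\ref{t:main},
and thus of Theorem~\ref{t:GP}. Its only outside ingredient is the textbook
theorem on the existence of valuations. In Section~\ref{s:app} we deduce
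Corollary~\ref{c:planar} and a few other consequences. Earlier work and the
limits of the method are discussed in Section~\ref{s:finrem}.

\subsection*{Notation}
We write $[v_1\ldots v_n]$ for the closed curve with vertices
$v_1,\ldots,v_n$, and $p\cdot p'$ for the inner product in~$\rr^3$. Single
bars $|vw|$ denote Euclidean distance; double bars are reserved for
valuations.

\section{Coloring the domes}\label{s:proof}

\subsection{Valuations}\label{ss:val}
Let $\Gamma$ be a totally ordered abelian group, written multiplicatively,
and adjoin to it a least element~$0$. A \emph{valuation} on~$\cc$ is a map
$\|\cdot\|:\cc\to\Gamma\cup\{0\}$ which vanishes exactly at~$0$ and
satisfies
\[
\|\alpha\beta\|=\|\alpha\|\,\|\beta\|,\qquad
\|\alpha+\beta\|\le\max\bigl\{\|\alpha\|,\|\beta\|\bigr\}.
\]
These axioms give $\|\pm1\|=\|i\|=1$ and $\|2\|\le1$, as well as the
familiar rule
\begin{equation}\label{eq:dom}
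\|\alpha+\beta\|=\|\alpha\|\qquad\text{whenever}\quad\|\beta\|<\|\alpha\|.
\end{equation}

\begin{thm}[{Chevalley, see e.g.~\cite[Thm~10.2]{Mat}}]\label{t:chev}
Let $I$ be a proper ideal of a subring $R\subseteq\cc$. Then there is a
valuation on~$\cc$ which is at most~$1$ on~$R$, and less than~$1$ on~$I$.
\end{thm}

The theorem is usually stated for prime ideals. To get the form above,
enlarge $I$ to a maximal ideal.

\subsection{Three colors}\label{ss:colors}
Fix a valuation on~$\cc$. We describe a point $p=(x,y,z)\in\rr^3$ by its
\emph{complex coordinates} $(s,t,z)$, where $s=x+iy$ and $t=x-iy$. Then
\begin{equation}\label{eq:inner}
p\cdot p\,=\,st+z^2,\qquad 2\,p\cdot p'\,=\,st'+ts'+2zz'.
\end{equation}
Valuations need not respect complex conjugation, so $\|s\|$ and $\|t\|$ can
differ. Let $\|p\|:=\max\{\|s\|,\|t\|,\|z\|\}$, and call the point~$p$
\[
\begin{array}{ll}
\text{\emph{white},} & \text{if }\ \|p\|\le1,\\[2pt]
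\text{\emph{red},} & \text{if }\ \|s\|>\max\{1,\|t\|,\|z\|\},\\[2pt]
\text{\emph{blue},} & \text{otherwise.}
\end{array}
\]

\begin{lemma}\label{l:rainbow}
No unit triangle has vertices of all three colors.
\end{lemma}

\begin{proof}
Suppose there is such a triangle, and translate its white vertex to the
origin. This preserves all colors. Indeed, by~\eqref{eq:dom}, those of the
values $\|s\|,\|t\|,\|z\|$ which exceed~$1$ do not change, while the others
remain at most~$1$. For the red vertex~$p$ and the blue vertex~$p'$,
equations~\eqref{eq:inner} now give
\begin{equation}\label{eq:two}
s't'+(z')^2=1,\qquad st'+ts'+2zz'=1.
\end{equation}

We claim that $\|t'\|=\|p'\|$. Suppose $\|t'\|<\|p'\|$. Since $p'$ is
neither white nor red, we must have $\|z'\|=\|p'\|>1$. Then
$\|s't'\|<\|z'\|^2$, and~\eqref{eq:dom} applied to the first equation
in~\eqref{eq:two} gives $\|z'\|^2=1$, a contradiction.

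By the claim, and because $p$ is red,
\[
\|ts'\|\le\|t\|\,\|t'\|<\|st'\|\qquad\text{and}\qquad
\|2zz'\|\le\|z\|\,\|t'\|<\|st'\|.
\]
Hence~\eqref{eq:dom} applied to the second equation gives $\|st'\|=1$. This
is impossible, as both $\|s\|$ and $\|t'\|$ exceed~$1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}
Let $S$ be a dome over $\rho=[v_1v_2v_3v_4]$, where $a=|v_1v_3|$ and
$b=|v_2v_4|$. Consider the ideal $I=(a^{-2},b^{-2})$ of the ring
$R=\zz[a^{-2},b^{-2}]$. If $1\in I$, then $1=f(a^{-2},b^{-2})$ for an
integer polynomial~$f$ with no constant term, and
\[
P(X,Y)\,:=\,X^NY^N\bigl(1-f(1/X,1/Y)\bigr),\qquad N:=\deg f,
\]
is as required. Otherwise, Theorem~\ref{t:chev} provides a valuation with
\[
\|a\|>1\qquad\text{and}\qquad\|b\|>1.
\]
We color $\rr^3$ by this valuation and derive a contradiction.

Move $S$ rigidly so that $v_1$ is the origin, and $v_2,v_4$ are the points
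$(\cos\theta,\pm\sin\theta,0)$, where $b=2\sin\theta$. With
$\zeta:=e^{i\theta}$, the complex coordinates of $v_2$ and $v_4$ are
\[
(\zeta,\zeta^{-1},0)\qquad\text{and}\qquad(\zeta^{-1},\zeta,0).
\]
Since $\|\zeta-\zeta^{-1}\|=\|ib\|>1$, we have $\|\zeta\|\ne1$. Thus one of
$v_2,v_4$ is red and the other is blue. The vertex $v_1$ is white. The
vertex $v_3$ is not, since $\|v_3\cdot v_3\|=\|a\|^2>1$, whereas
$\|p\cdot p\|\le1$ for white~$p$ by~\eqref{eq:inner}. Therefore, $\rho$ has
exactly one white--red edge.

Count the pairs $(F,e)$, where $F$ is a face of~$S$ and $e$ is a white--red
edge of~$F$. By Lemma~\ref{l:rainbow}, a face with such an edge has no blue
vertex, and so has exactly two such edges. Hence the number of pairs is
even. On the other hand, exactly one white--red edge lies in an odd number
of faces, namely the one on~$\rho$. Hence the number of pairs is odd, a
contradiction. \qed

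\section{Further applications}\label{s:app}

\subsection{Proof of Corollary~\ref{c:planar}}
For a planar rhombus we have $b^2=4-a^2$, so $a^2$ is a root of
$P(X,4-X)\in\zz[X]$. By~\eqref{eq:P}, the leading term of this polynomial is
$(-1)^NX^{2N}$. Thus $a^2$ is an algebraic integer, and so are $a$ and~$b$.
\qed

\begin{rem}
For $\rho\bigl(1/2,\sqrt{15}/2\bigr)$, one can use any valuation with
$\|2\|<1$, since then $\|a\|=\|b\|=\|2\|^{-1}>1$. In the coloring
of~$\S$\ref{ss:main}, the ends of one side share a color, and the other two
vertices receive the two remaining colors. By the symmetry of the rhombus,
this side can be prescribed. Together with Lemma~\ref{l:rainbow}, this
proves Conjecture~5.12 in~\cite{GP}.
\end{rem}

\subsection{Dependent diagonals}
The following result contains both Corollary~4.9 and Corollary~4.10
in~\cite{GP}.

\begin{cor}\label{c:dep}
Suppose $\rho(a,b)$ can be domed, where $a$ is transcendental. Let
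$Q(a^2,b^2)=0$, where $Q$ is an irreducible polynomial over a subfield
of~$\overline{\qqq}$. Then one of the monomials of~$Q$ is divisible by all
the others.
\end{cor}

For example, taking $Q=X-Y$ and $Q=X^2-Y$, we see that neither
$\rho(1/\pi,1/\pi)$ nor $\rho(1/\pi,1/\pi^2)$ bounds a dome.

\begin{proof}
Two coprime polynomials in $X,Y$ with algebraic coefficients have only
algebraic common zeros. Hence $Q$ divides the polynomial~$P$
in~\eqref{eq:P}. For $G\ne0$, let $c(G)$ be the coefficient of
$X^{\deg_XG}\,Y^{\deg_YG}$ in~$G$. Then $c(GH)=c(G)\,c(H)$ and $c(P)=1$, so
$c(Q)\ne0$.
\end{proof}

\subsection{Longer curves}
All we needed to know about the color of $v_3$ in~$\S$\ref{ss:main} is that
it is not white. This allows us to treat curves of any length.

\begin{prop}\label{p:long}
Suppose an integral curve $[v_1\ldots v_n]$ can be domed, $n\ge4$, and let
$d_{j,k}=|v_jv_k|$. Then there is a nonzero integer polynomial~$P$ in $n-2$
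variables, such that
\[
P\bigl(d_{2,n}^2,\,d_{1,3}^2,\,d_{1,4}^2,\,\ldots,\,d_{1,n-1}^2\bigr)=0.
\]
\end{prop}

\begin{proof}
Let $R$ be the ring generated by the inverses of these $n-2$ squared
diagonals, and let $I\subseteq R$ be the ideal they generate. If $1\in I$,
we obtain~$P$ by clearing denominators. Otherwise, some valuation
exceeds~$1$ on all of these diagonals. Place $v_1,v_2,v_n$ as we placed
$v_1,v_2,v_4$ in~$\S$\ref{ss:main}. Then $v_1$ is the only white vertex of
the curve, and exactly one of its two neighbors is red. The same count gives
a contradiction.
\end{proof}

This relation does not hold identically on closed $n$-gons with unit edges.
Indeed, prescribe arbitrary values of $d_{1,3},\ldots,d_{1,n-1}$ close
to~$1$. Build the $n$-gon from the fan of triangles $[v_1v_jv_{j+1}]$,
choosing the dihedral angles so that $v_2$ is off the line $v_1v_{n-1}$. As
$v_n$ turns about this line, $d_{2,n}$ takes infinitely many values. Thus
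only the zero polynomial in these $n-2$ variables vanishes on all such
$n$-gons. In particular, $P$ lies outside the radical of the ideal of
Cayley--Menger relations, which proves Conjecture~5.17 in~\cite{GP}.

\section{Final remarks}\label{s:finrem}

\subsection{}\label{ss:finrem-credit}
The proof has three sources. The scheme of coloring points by the valuations
of their coordinates, followed by a Sperner-type count, is due to
Monsky~\cite{Mon}. Glazyrin and Pak observed that a suitable coloring
without three-colored unit triangles would obstruct a dome
\cite[Prop.~5.11]{GP}, and the last paragraph of~$\S$\ref{ss:main} reproves
their observation. They also report having tried Monsky's method
\cite[$\S$6.4]{GP}, but left the existence of such a coloring open.

The closest precedent for Lemma~\ref{l:rainbow} is in the work of Gallet,
Grasegger, Legersk\'y and Schicho on closed flexible polyhedra
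\cite[$\S$2]{GGLS}. They pass to a complex limit of the flex, and sort the
vertices into those which stay finite, those which escape in a given
isotropic direction, and all the rest. They show that no face meets all
three classes, and then follow a strip of two-colored faces. Our lemma is a
version of theirs in which a valuation replaces the flex, so that all
of~$\rr^3$ is colored at once. To our knowledge, the application to domes is
new.

\subsection{}\label{ss:finrem-AK}
Anan'in and Korshunov~\cite{AK} proved that the boundaries of the
realizations of an orientable surface form an isotropic subset of the moduli
space of polygons. They concluded that the curves bounding orientable domes
have measure zero. Miranda~\cite{Mir} extended this approach to orientable
surfaces with several boundary components. Orientation is needed there to
make the contributions of interior edges cancel. It plays no role
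in~$\S$\ref{ss:main}, where the count is modulo~$2$.

\subsection{}\label{ss:finrem-boundary}
Theorem~\ref{t:main} remains true if boundaries are taken with other
coefficients. Give an oriented edge weight $1$ if it goes from white to red,
weight $-1$ if it goes from red to white, and weight~$0$ otherwise. The
weights add up to~$0$ around every unit triangle, and to~$\pm1$ around the
rhombus in~$\S$\ref{ss:main}. Hence, for a nonzero element $g$ of any
abelian group, the cycle $g\rho$ bounds no chain of unit triangles with
coefficients in that group.

\subsection{}\label{ss:finrem-X}
It is stated in~\cite[$\S$5.3]{GP} that the planar rhombus with diagonal~$a$
can be domed whenever the angle
$\alpha=\arcsin\bigl(2/\sqrt{(2+a)(3-a)}\,\bigr)$ lies in $\pi\qqq$. The
construction used there gives a planar rhombus only when $\sin m\alpha=\pm1$
for some integer~$m$, and Corollary~\ref{c:planar} shows that some extra
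condition is necessary. For instance, $a=(3+\sqrt{33})/6$ gives
$\alpha=\pi/3$, but is not an algebraic integer.

\subsection{}\label{ss:finrem-221}
Theorem~\ref{t:main} imposes no restriction on a rhombus when one of its
diagonals is an algebraic integer. In particular, it does not decide whether
$\rho\bigl(1/2,\sqrt3\bigr)$ can be domed. This question is equivalent to
the one for the triangle with sides $(2,2,1)$, see~\cite[$\S$5.1]{GP}.

\end{document}
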